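\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\title[Threefolds on the Noether line]{Rationality, Cox rings and topology of threefolds on the Noether line}
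\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the moduli space of canonical threefolds with $K^3=\frac43p_g-\frac{10}3$ and $p_g\ge7$, and prove that all of its irreducible components are rational. Every $\QQ$-factorial threefold in this moduli space is a Mori Dream Space, and so is the general member of each component. On the other hand, each component contains threefolds that are not Mori Dream Spaces.

We also show that the smooth threefolds with given $p_g$ are all diffeomorphic, even when they form two components. These two components are distinguished by the topological type of the bicanonical involution.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A \emph{canonical threefold} is a complex projective threefold with canonical singularities and ample canonical class. Its invariants satisfy $K^3\ge\frac43p_g-\frac{10}3$ (see \cite{CCJ,CHJ}), and it is \emph{on the Noether line} when equality holds. In that case $p_g=3d-2$ and $K^3=4d-6$ for an integer $d$. We assume throughout that $d\ge3$, that is $p_g\ge7$, and write $\M_d$ for the coarse moduli space of these threefolds, with its reduced structure.

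The first infinite families of examples are due to Kobayashi \cite{Kob} and Chen--Hu \cite{CH}. Coughlan and Pignatelli \cite{CP} recognised them as simple fibrations in $(1,2)$-surfaces, and hence as hypersurfaces $X(d;d_0)$ in toric $4$-folds. Their main result \cite[Theorem 0.1]{CP} has three parts. The Kobayashi--Chen--Hu threefolds form an open subset of a unirational component of $\M_d$. The general member of that component is a Mori Dream Space. When $8$ divides $d$, there is a second component whose general member is smooth.

Coughlan, Hu, Pignatelli and Zhang \cite{CHPZ} then proved that the canonical models of the $X(d;d_0)$ exhaust $\M_d$. It follows that all components are unirational, and they showed that the number of components grows like $p_g/4$.

We strengthen each of the three parts of \cite[Theorem 0.1]{CP}.

\begin{teo}\label{thm!main}
Let $d\ge3$.
\begin{enumerate}
\item Every irreducible component of $\M_d$ is rational (Theorem \ref{thm!rational}).
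\item Every $\QQ$-factorial threefold in $\M_d$, and in particular every smooth one, is a Mori Dream Space. The general member of every irreducible component of $\M_d$ is a Mori Dream Space (Theorems \ref{thm!Qfactorial} and \ref{thm!general}).
\item Every irreducible component of $\M_d$ contains threefolds that are not Mori Dream Spaces. In the Kobayashi--Chen--Hu component there are such threefolds with only ordinary double points (Theorem \ref{thm!nonMDS}).
\item Any two smooth threefolds in $\M_d$ are related by an orientation preserving diffeomorphism that preserves the Chern classes. If $8$ divides $d$ and they lie in different components, then no homeomorphism between them conjugates their bicanonical involutions (Theorems \ref{thm!diffeo} and \ref{thm!involution}).
\end{enumerate}
\end{teo}

Part (3) shows that neither ``$\QQ$-factorial'' nor ``general'' can be removed from part (2), for any value of $p_g$. It also yields smooth minimal threefolds on the Noether line that are not Mori Dream Spaces. Finite generation of the Cox ring has recently been studied for the surfaces on the Noether line, the Horikawa surfaces, where it can fail as well: see \cite{FPP,CoxHor}.

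Part (4) answers the three-dimensional version of Horikawa's question \cite{Hor}, whether the two deformation types on the Noether line are diffeomorphic. For surfaces with $K^2$ divisible by $16$ this was settled recently by Akhmedov and Katzarkov \cite{AK}, and the symplectic version is treated in \cite{AAK}. In real dimension six a classification is available, so the point is to control the integral homology, including on the second component. We do not know whether the two types of threefolds are symplectomorphic. We also do not treat $p_g=4$, or the two lines parallel to the Noether line that are classified in \cite{CHPZ}.

The paper is organized as follows.

Section \ref{sec!setup} recalls the classification and determines when two threefolds in it are isomorphic.

In section \ref{sec!rational} we prove rationality, by repeated use of the no-name lemma.

In section \ref{sec!MDS} we prove a Lefschetz theorem valid for every $X(d;d_0)$, with no assumption of generality, although the hypersurface is never ample and often not nef. Part (2) follows, using for its second assertion the theorem of Ravindra and Srinivas that was already used in \cite{CP}.

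Section \ref{sec!nonMDS} contains two constructions of threefolds whose Cox ring is not finitely generated. Both reproduce Zariski's classical example \cite{Zar} on the generic fibre.

Section \ref{sec!topology} deals with the topology of the smooth threefolds.

\section{Threefolds on the Noether line}\label{sec!setup}

\subsection{The classification}
Fix $d\ge3$ and an integer $d_0$ with $\max(2,\frac d4)\le d_0\le\frac32d$. Put
\[
u=d-d_0,\qquad m=2d-d_0,\qquad e=u+m.
\]
Then
\begin{equation}\label{eq!range}
m-u=d,\qquad m\ge2,\qquad -m\le u\le\tfrac37m.
\end{equation}
Grade $\CC[t_0,t_1,x_0,x_1,y,z]$ by $\ZZ L\oplus\ZZ F$ as follows:
\[
\begin{array}{c|ccccc}
 & t_0,t_1 & x_0 & x_1 & y & z\\ \hline
\deg & F & L+uF & L-mF & 2L & 5L
\end{array}
\]
In a form of degree $nL+jF$, the coefficient of $x_0^ax_1^by^c$ is a form in $t_0,t_1$ of degree $j-au+bm$. The grading defines an action of $T=(\CC^*)^2$, in which $(\lambda,\mu)$ acts on degree $nL+jF$ by $\lambda^j\mu^n$.

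Let $\FF$ be the toric $4$-fold with this Cox ring and irrelevant ideal $(t_0,t_1)\cap(x_0,x_1,y,z)$. It is a $\PP(1,1,2,5)$-bundle over $\PP^1$, and $L$ is the class called $H-dF$ in \cite{CP}. The subring $S=\CC[t_0,t_1,x_0,x_1]$ is the Cox ring of the Hirzebruch surface $\FF_e$.

We write $X(d;d_0)$ for any member of $|10L|$ with at worst canonical singularities. By \cite[\S1.2]{CP} its equation contains $z^2$ and $y^5$. Completing the square and the fifth power brings it to the form
\begin{equation}\label{eq!normal}
z^2=f,\qquad f=y^5+a_2y^3+a_3y^2+a_4y+a_5,\qquad a_j\in S_{2jL}.
\end{equation}

\begin{teo}[\cite{CP,CHPZ}]\label{thm!known}\
\begin{enumerate}
\item Threefolds $X(d;d_0)$ exist for every $d_0$ in the above range. Smooth ones exist if and only if $u\le0$ or $m=9u$.
\item For $X=X(d;d_0)$ we have $K_X=L+(d-2)F$, $h^1(\oo_X)=0$, $p_g=3d-2$ and $K_X^3=4d-6$. If $d_0\ge3$, then $K_X$ is ample. If $d_0=2$, then $K_X$ is nef and big, and the morphism to the canonical model contracts only the section $\s_0=\{x_1=y=z=0\}$.
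\item Every threefold in $\M_d$ is the canonical model of some $X(d;d_0)$.
\end{enumerate}
\end{teo}

Parts (1) and (2) are \cite[Proposition 1.6, Theorem 1.11 and \S1.3]{CP}. For (3) see \cite[Theorems 1.4 and 1.5, and \S6]{CHPZ}.

Let $V_d(d_0)\subset\M_d$ be the set of canonical models of the $X(d;d_0)$. The elements of
\[
W=S_{4L}\oplus S_{6L}\oplus S_{8L}\oplus S_{10L}
\]
for which \eqref{eq!normal} has canonical singularities form a dense open subset $W^\circ$, by \cite{Elk}. Taking canonical models gives a morphism $W^\circ\to\M_d$ with image $V_d(d_0)$. Hence \emph{every irreducible component of $\M_d$ is the closure of some $V_d(d_0)$}. We will prove our results for all the strata $V_d(d_0)$, so we need not know which of them are dense in components.

\subsection{The bigraded ring}
Let $X=X(d;d_0)$ and
\[
R=\CC[t_0,t_1,x_0,x_1,y,z]/(z^2-f).
\]
Let $\bar X\subset\CC^6$ be the spectrum of $R$, and let $\hat X\subset\bar X$ be the complement of the irrelevant locus. The torus $T$ acts freely on $\hat X$ with quotient $X$, because $y$ and $z$ are both nonzero at the points of $\hat X$ where $x_0=x_1=0$. Thus $L$ and $F$ are Cartier on $X$, and $L^3=d$, $L^2F=1$, $F^2=0$.

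Since $\bar X$ is Cohen--Macaulay and $\bar X\smallsetminus\hat X$ has codimension $2$,
\begin{equation}\label{eq!R}
R=H^0(\hat X,\oo)=\bigoplus_{n,j\in\ZZ}H^0(X,nL+jF).
\end{equation}

The threefold $X$ is smooth along the section $\Gamma=\{x_0=x_1=0\}$. Let $Q$ be the $\PP(1,1,2)$-bundle with coordinates $t_0,t_1,x_0,x_1,y$, and $Q^\circ$ its smooth locus. Then $X\smallsetminus\Gamma$ is the double cover of $Q^\circ$ branched along the projective surface $B=\{f=0\}$. The covering involution $\iota\colon z\mapsto-z$ is the \emph{bicanonical involution}: by \eqref{eq!R} the bicanonical map factors through $Q$, and it is birational on $Q$.

\subsection{Isomorphisms}
Let $\tilde G$ be the group of graded automorphisms of $S$. It acts linearly on $W$. The next statement was obtained for automorphisms by Hu and Liu \cite[\S2.2]{HL}, and the proof is essentially the same.

\begin{prop}\label{prop!iso}
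The fibres of $W^\circ\to V_d(d_0)$ are the $\tilde G$-orbits.
\end{prop}

\begin{proof}
Points in the same orbit clearly give isomorphic threefolds. Conversely, suppose that $X\colon z^2=f$ and $X'\colon z^2=f'$ have isomorphic canonical models. By Theorem \ref{thm!known}(2) we get a map $X\dashrightarrow X'$ that is an isomorphism in codimension one.

By \eqref{eq!R}, the canonical image of $X$ is a rational normal scroll of degree $3d-4\ge5$, possibly a cone. It has only one ruling by lines, and this ruling pulls back to $|F|$. So our map preserves $F$, and hence also $L=K-(d-2)F$. Therefore it induces a graded isomorphism $R'\to R$.

The only relation has degree $10L$, so this isomorphism lifts to a graded automorphism of the polynomial ring that takes $z^2-f'$ to a multiple of $z^2-f$. For degree reasons the lift preserves $S$ and has the form
\[
y\mapsto\beta y+q(t,x),\qquad z\mapsto\gamma z+r(t,x,y),\qquad\beta,\gamma\in\CC^*.
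\]
Comparing the coefficients of $z$, $y^4$, $z^2$ and $y^5$ gives $r=q=0$ and $\gamma^2=\beta^5$. After composing with $(1,\beta^2/\gamma)\in T$ we have $\beta=\gamma=1$. The restriction to $S$ then takes each $a_j'$ to $a_j$.
\end{proof}

\section{Rationality of the components}\label{sec!rational}

\begin{teo}\label{thm!rational}
The closure of every $V_d(d_0)$ is a rational variety. In particular every irreducible component of $\M_d$ is rational.
\end{teo}

By Proposition \ref{prop!iso} and Rosenlicht's theorem, the function field of the closure of $V_d(d_0)$ is $\CC(W)^{\tilde G}$. The central subgroup $T_0=\{(\lambda,\pm1)\}\subset T$ of $\tilde G$ acts trivially on $W$, and we put $G=\tilde G/T_0$.

We use the no-name lemma in the following form (see \cite{BK,CGR}).

\begin{lem}\label{lem!noname}
Let a linear algebraic group $H$ act on an irreducible variety $Y$ with trivial general stabiliser, and on $\CC^n$ by affine transformations. Then $\CC(Y\times\CC^n)^H$ is purely transcendental of degree $n$ over $\CC(Y)^H$.
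\end{lem}

The lemma is usually stated for linear actions. The affine case is no different: a dense open subset of $Y$ is an $H$-torsor, and the associated affine bundle is trivial at the generic point of the base.

\subsection{The group}

\begin{lem}\label{lem!group}
We have $G=U\rtimes G_0$, where $U$ is a vector group and
\[
\begin{array}{lll}
U=\CC^{e+1}, & G_0\cong\PGL_2\times(\CC^*)^2 & \text{if $e>0$ and $d$ is even,}\\
U=\CC^{e+1}, & G_0\cong\GL_2\times\CC^* & \text{if $e>0$ and $d$ is odd,}\\
U=0, & G_0\cong\PGL_2\times\PGL_2\times\CC^* & \text{if $e=0$.}
\end{array}
\]
The group $G_0$ has a representation $V$ with trivial general stabiliser such that $\CC(V)^{G_0}$ is rational, of dimension $8$, $5$ and $13$ respectively.
\end{lem}

\begin{proof}
If $e>0$, then $\tilde G=U\rtimes(\GL_2\times(\CC^*)^2)$. Here $U$ consists of the substitutions $x_0\mapsto x_0+h(t)x_1$ with $\deg h=e$, and $(g,\alpha_0,\alpha_1)$ acts by $g$ on $(t_0,t_1)$ and by $\alpha_i$ on $x_i$. The subgroup $T_0$ consists of the elements $(\lambda I,\varepsilon\lambda^u,\varepsilon\lambda^{-m})$ with $\varepsilon=\pm1$. Write $\delta=\det g$. According as $d$ is even or odd, $T_0$ is the kernel of the homomorphism taking $(g,\alpha_0,\alpha_1)$ to
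\[
\bigl([g],\ \alpha_0^2\delta^{-u},\ \alpha_0\alpha_1\delta^{d/2}\bigr)
\quad\text{or}\quad
\bigl(\alpha_0\alpha_1\delta^{(d-1)/2}g,\ \alpha_0^2\delta^{-u}\bigr).
\]
If $e=0$, then $\tilde G=\GL_2\times\GL_2$, and $T_0$ is the kernel of $(g,h)\mapsto([g],[h],\delta^m\det h)$. In each case the homomorphism is onto the stated group, since the dimensions agree and the target is connected.

For $V$ take the sum of one representation for each factor. For $\CC^*$ use $\CC$, and for $\GL_2$ use the $2\times2$ matrices; in both cases the group has a dense free orbit. For $\PGL_2\cong\SO_3$ use $\CC^3\oplus\CC^3$, whose invariant field is generated by the three scalar products.
\end{proof}

\begin{lem}\label{lem!free}
The general stabiliser of $G$ on $W'=S_{6L}\oplus S_{8L}\oplus S_{10L}$ is trivial.
\end{lem}

\begin{proof}
The group $G$ acts on $\FF_e$, preserving the ruling. The kernel of this action is $T/T_0\cong\CC^*$, whose element $\nu=\mu^2$ acts on $S_{2jL}$ by $\nu^j$.

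Consider $a=x_1^7(px_0^3+qx_1^3)\in S_{10L}$, where $p,q$ are forms in $t$ of degrees $7m-3u>0$ and $10m$, and $pq$ has no multiple root. The curve $C=\{px_0^3+qx_1^3=0\}$ is a cyclic triple cover of $\PP^1$ with more than ten branch points, so it has genus at least $2$. Hence the identity component of the stabiliser of $a$ fixes $C$ pointwise. It therefore preserves every fibre of the ruling and fixes three points on the general one. So it lies in $T/T_0$, and is trivial. By semicontinuity, the general $a_5\in S_{10L}$ has finite stabiliser.

Next, $S_{6L}$ contains $t_0^{6m}x_1^6$, $t_0^{6m-1}t_1x_1^6$ and $t_0^{5m-u}x_0x_1^5$, whose ratios generate the function field of $\FF_e$. So an element of $G$ acting trivially on $S_{6L}\oplus S_{8L}$ lies in $T/T_0$ and satisfies $\nu^3=\nu^4=1$. Thus the finite stabiliser of a general $a_5$ acts faithfully on $S_{6L}\oplus S_{8L}$, and hence acts freely on a dense open subset of it. The set of points of $W'$ with trivial stabiliser is therefore dense, and it is constructible.
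\end{proof}

\subsection{Proof of Theorem \ref{thm!rational}}
Let $G$ act on $V$ through $G_0$. It also acts transitively on $U=G/G_0$, by affine transformations. Hence
\[
\CC(W'\times V\times U)^G=\CC(W'\times V)^{G_0}.
\]
The right-hand side is rational, by Lemma \ref{lem!group} and Lemma \ref{lem!noname} applied to $Y=V$. By Lemma \ref{lem!free} and Lemma \ref{lem!noname} applied to $Y=W'$, the left-hand side is purely transcendental of degree $n_0=\dim V+\dim U$ over $\CC(W')^G$.

For the same reason, $\CC(W)^G$ is purely transcendental of degree $n=\dim S_{4L}$ over $\CC(W')^G$. So it suffices to check that $n\ge n_0$.

Counting the coefficients of $x_1^4$, $x_0x_1^3$ and $x_0^2x_1^2$ gives $n\ge9m-3u+3$. If $e>0$, then $n_0\le m+u+9$, and so
\[
n-n_0\ge8m-4u-6=4(m+d)-6>0.
\]
If $e=0$, then $n\ge12m+3>13=n_0$. \qed

\section{Mori Dream Spaces}\label{sec!MDS}

As in \cite{ADHL,CP}, a Mori Dream Space is a normal projective variety whose class group and Cox ring are finitely generated. Both are unchanged by an isomorphism in codimension one. So $X(d;d_0)$ is a Mori Dream Space if and only if its canonical model is.

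\subsection{A Lefschetz theorem}
The argument below adapts to the torus $T$ the usual study of a weighted projective hypersurface through its link (see for example \cite{Dim}).

\begin{prop}\label{prop!lefschetz}
For every $X=X(d;d_0)$, the group $H^2(X,\ZZ)$ is free with basis $L,F$. If $u\le0$ or $m=9u$, then $L,F$ is also a basis of $H^2(X,\Lambda)$ for every field $\Lambda$.
\end{prop}

\begin{proof}
We take coefficients in $\Lambda$, which is $\ZZ$ or a field. If $Y\subset\CC^n$ is any hypersurface, then
\begin{equation}\label{eq!affine}
H^i_c(Y)=0\quad\text{for }i<n-1.
\end{equation}
Indeed, the complement of $Y$ is smooth and affine, so it has $H^i_c=0$ for $i<n$.

\emph{Step 1: reduction to the locus $t_0=t_1=0$.}
The quotient $P=\hat X/(\RR_{>0})^2$ is a compact principal $(S^1)^2$-bundle over $X$. Its Leray spectral sequence gives an exact sequence
\begin{equation}\label{eq!leray}
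H^1(P)\to\Lambda L\oplus\Lambda F\to H^2(X)\to H^2(P).
\end{equation}
We show that both outer terms vanish. As $\hat X$ is homeomorphic to $P\times\RR^2$, we have $H^i(P)=H^{i+2}_c(\hat X)$. By \eqref{eq!affine}, $H^i_c(\bar X)=0$ for $i\le4$. Hence
\[
H^i(P)=H^{i+1}_c(\bar X\smallsetminus\hat X)\quad\text{for }i=1,2.
\]
Put $f_0=f|_{t_0=t_1=0}$ and $Z=\{z^2=f_0\}\subset\CC^4$. Then $\bar X\smallsetminus\hat X$ is the union of $Z$ and the plane $\CC^2$ with coordinates $t_0,t_1$, and these meet only at the origin. By Mayer--Vietoris and \eqref{eq!affine},
\[
H^1(P)=H^2_c(Z)=0,\qquad H^2(P)=H^3_c(Z).
\]
It remains to prove that $H^3_c(Z)=0$. Note that a monomial $x_0^ax_1^by^c$ can occur in $f_0$ only if $au=bm$.

\emph{Step 2: the case $u\le0$.}
If $u<0$, then $f_0=y^5$ and $Z$ is homeomorphic to $\CC^3$. If $u=0$, then $f_0$ does not involve $x_1$. So $Z=\CC\times Y$ for a surface $Y\subset\CC^3$, and $H^3_c(Z)=H^1_c(Y)=0$.

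\emph{Step 3: the case $u>0$.}
Now $Z\cap\{x_1=0\}$ is given by $z^2=y^5$, and is homeomorphic to $\CC^2$. Its complement in $Z$ is isomorphic to $\CC^*\times Y$, where
\[
Y=\{z^2=f_0(x,1,y)\}\subset\CC^3.
\]
Therefore $H^3_c(Z)=H^3_c(\CC^*\times Y)=H^2_c(Y)$, using \eqref{eq!affine} once more. The surface $Y$ is a cone for the weights $(e,2m,5m)$ on $(x,y,z)$. So $H^2_c(Y)=H^1(M)$, where $M$ is the link of its vertex.

If $m=9u$, then $Y$ is $z^2=y^5+cx^9$ with $c\in\CC$. Thus $M$ is the Brieskorn homology sphere $\Sigma(2,5,9)$ if $c\ne0$, and is homeomorphic to $S^3$ if $c=0$. So $H^1(M)=0$ for all $\Lambda$.

In the remaining cases $\Lambda=\ZZ$. Since $H^1(M,\ZZ)$ is torsion free, we need only show that $H^1(M,\QQ)=0$. Write $e/m=n/n'$ in lowest terms. By \eqref{eq!range} we have $1<n/n'\le\frac{10}7$, and hence $n\ge4$.

The projective curve $\Delta=(Y\smallsetminus0)/\CC^*=M/S^1$ has one point with $x=0$. The rest of $\Delta$ is the quotient of the affine curve $z^2=f_0(1,1,y)$ by the group of $n$th roots of unity, acting by $(y,z)\mapsto(\omega^2y,\omega^5z)$. We claim that this quotient is homeomorphic to $\CC$.
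\begin{itemize}
\item If $n$ is even, then $\omega=-1$ acts by $z\mapsto-z$, and we get a cyclic quotient of the $y$-line.
\item If $n=5$, then invariance of the equation forces $f_0(1,1,y)=y^5+c$, and the quotient is the $z$-line.
\item If $n\ge7$ is odd, then invariance forces $f_0(1,1,y)=y^5$, and we get a cyclic quotient of the cusp $z^2=y^5$.
\end{itemize}
So $\Delta$ is homeomorphic to $S^2$. With rational coefficients there is a Gysin sequence
\[
0\to H^1(\Delta,\QQ)\to H^1(M,\QQ)\to H^0(\Delta,\QQ)\to H^2(\Delta,\QQ).
\]
Up to sign, the last map is multiplication by an ample class, so it is injective. Hence $H^1(M,\QQ)=0$.
\end{proof}

\subsection{\texorpdfstring{$\QQ$}{Q}-factorial threefolds}

\begin{teo}\label{thm!Qfactorial}
Every $X=X(d;d_0)$ has $\Pic(X)=\ZZ L\oplus\ZZ F$. If $X$ is $\QQ$-factorial, then it is a Mori Dream Space. If $X$ is locally factorial, for example smooth, then its Cox ring is $R$.

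In particular, every $\QQ$-factorial threefold in $\M_d$ is a Mori Dream Space.
\end{teo}

\begin{proof}
Since $h^1(\oo_X)=0$, the group $\Pic(X)$ injects into $H^2(X,\ZZ)$. So the first assertion follows from Proposition \ref{prop!lefschetz}. If $X$ is locally factorial, then $\Cl(X)=\Pic(X)$ and the Cox ring is given by \eqref{eq!R}.

The singularities of $X$ are rational, so a resolution of $X$ is regular and $\Cl(X)$ is finitely generated. If $X$ is $\QQ$-factorial, it follows that $\Pic(X)$ has finite index in $\Cl(X)$. The Cox ring is then the direct sum of finitely many $R$-modules
\[
\bigoplus_{n,j}H^0(X,D+nL+jF),
\]
one for each coset $D+\Pic(X)$. We may choose each $D$ so that $-D$ is effective. The corresponding module is then an ideal of $R$, and so it is finitely generated.

Finally, a $\QQ$-factorial variety is not the target of a nontrivial small projective contraction. So by Theorem \ref{thm!known}, a $\QQ$-factorial threefold in $\M_d$ is itself an $X(d;d_0)$.
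\end{proof}

\subsection{The general threefold in a stratum}
For $d_0\ge d$ the following is \cite[Theorem 1.16]{CP}. When $d_0<d$, the system $|10L|$ has base points and its general member is usually singular.

\begin{teo}\label{thm!general}
For every $d_0$, the general $X=X(d;d_0)$ has $\Cl(X)=\ZZ L\oplus\ZZ F$ and Cox ring $R$. Hence the general member of every irreducible component of $\M_d$ is a Mori Dream Space.
\end{teo}

\begin{proof}
We use \cite[Theorem 1]{RS}: if $Y'$ is a general member of an ample base point free linear system on a normal projective variety $Y$ of dimension at least $4$, then $\Cl(Y)\to\Cl(Y')$ is an isomorphism.

Take $X$ general in $|10L|$, without normalising its equation, and let $\mathbb T\subset\FF$ be the dense torus. The monomials of degree $10L$ span a lattice polytope. It has dimension $4$, since it contains the affinely independent monomials
\[
z^2,\quad y^5,\quad t_0^{10m}x_1^{10},\quad t_1^{10m}x_1^{10},\quad t_0^{9m-u}x_0x_1^9.
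\]
Let $\FF'\supset\mathbb T$ be the projective toric variety of this polytope. On $\FF'$ the same monomials span an ample base point free system, whose general member $X'$ satisfies $X'\cap\mathbb T=X\cap\mathbb T$. Now $\Cl(\FF')$ is generated by boundary divisors and surjects onto $\Cl(X')$. Hence $\Cl(X\cap\mathbb T)=0$.

So $\Cl(X)$ is generated by the components of the six divisors cut out on $X$ by the coordinates. We claim that these divisors are prime, because the equation of $X$ remains irreducible when one coordinate is set to zero.

For $t_i$ and $x_i$, a factorisation would restrict on $x_0=x_1=0$ to a factorisation, with the same degrees, of the irreducible polynomial $z^2-y^5$ (up to rescaling $y$ and $z$). For $y$ and $z$, irreducibility is an open condition on forms of a given degree. It holds for $z^2+q(t)x_1^{10}$ and for $y^5+q(t)x_1^{10}$ when $q$ has no multiple root.

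Thus $\Cl(X)$ is generated by $L$ and $F$, and we conclude by Theorem \ref{thm!Qfactorial}.
\end{proof}

\section{Threefolds that are not Mori Dream Spaces}\label{sec!nonMDS}

\begin{teo}\label{thm!nonMDS}
Every stratum $V_d(d_0)$ contains threefolds that are not Mori Dream Spaces. If $d_0\ge d$, they can be chosen to have only ordinary double points and to admit a projective small resolution.
\end{teo}

\begin{cor}
For every $d\ge3$ there is a smooth projective threefold with $K$ nef and big, $p_g=3d-2$ and $K^3=4d-6$, that is not a Mori Dream Space.
\end{cor}

The theorem follows from Propositions \ref{prop!nodal} and \ref{prop!cubic} below. Throughout this section, $\Sigma$ is the geometric generic fibre of $X\to\PP^1$. It is a normal surface of degree $10$ in $\PP(1,1,2,5)$, with $K_\Sigma=\oo_\Sigma(1)$. The following criterion is Zariski's argument \cite{Zar}.

\begin{lem}\label{lem!zariski}
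Let $\mathcal D$ be a Weil divisor on $X$ whose restriction $D$ to $\Sigma$ is Cartier, nef and big. Suppose that $D|_C$ has degree zero and infinite order, for some smooth curve $C\subset\Sigma$. Then $X$ is not a Mori Dream Space.
\end{lem}

\begin{proof}
Suppose that it is, and let $F_\infty$ be a fibre. Then the algebra
\[
\bigoplus_{n,j\ge0}H^0(X,n\mathcal D+jF_\infty)
\]
is finitely generated, being a Veronese subalgebra of the Cox ring \cite[\S1.1.2]{ADHL}. It surjects onto $\bigoplus_nH^0(X\smallsetminus F_\infty,n\mathcal D)$. By flat base change, $\bigoplus_nH^0(\Sigma,nD)$ is finitely generated over $\overline{\CC(t)}$.

A nef and big divisor with finitely generated section ring on a normal projective variety is semiample \cite[Theorem 2.3.15]{Laz}. But then $D|_C$ is semiample of degree zero, so it has finite order, a contradiction.
\end{proof}

\subsection{Nodal examples}
Suppose that $u\le0$. Choose forms in $t_0,t_1,x_0,x_1,y$, namely $v,w,a,b$ of degree $2L$, then $\alpha,\beta$ of degree $3L$, and $k$ of degree $4L$. Put
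\[
g=\alpha a+\beta b,\qquad g'=\alpha a-\beta b,\qquad h=vw+ab,
\]
and
\begin{equation}\label{eq!nodal}
f=g^2+h\,(vk-4\alpha\beta)=g'^2+v\,(hk-4\alpha\beta w).
\end{equation}

\begin{prop}\label{prop!nodal}
For a very general choice of the seven forms, $X\colon z^2=f$ is an $X(d;d_0)$ whose only singularities are ordinary double points. It has a projective small resolution, and it is not a Mori Dream Space.
\end{prop}

\begin{proof}
The coefficient of $y^5$ in $f$ is a nonzero constant, so $X$ is smooth along $\Gamma$. Write $k_1=vk-4\alpha\beta$ and $k_2=hk-4\alpha\beta w$.

\emph{Step 1: the singularities.}
First regard $v,w,a,b,\alpha,\beta,k$ as coordinates on $\CC^7$, and consider the hypersurface $\{f=0\}\subset\CC^7$.

Where $v\ne0$, we can use $h,k_1$ as coordinates in place of $w,k$. The singular locus is then $g=h=k_1=0$. The differentials of these three functions are independent unless $a=b=\alpha=\beta=0$.

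The singular points with $v=0$ are given by $g'=v=k_2=0$. At such a point the differentials of $g',v,k_2$ are independent if $ab\ne0$ or $\alpha\beta\ne0$. Indeed, $dk_2$ then involves $dk$ or $dw$, while $dg'$ is nonzero and involves neither. If instead $ab=\alpha\beta=0$, then $\alpha a=\beta b$ forces $a=\beta=0$ or $b=\alpha=0$. On $v=a=\beta=0$ the differentials are independent unless $b^2k=4\alpha^2w$. On $v=b=\alpha=0$ they are independent unless $a^2k=4\beta^2w$.

So, outside a subset of codimension at least $4$ in $\CC^7$, the singular locus is smooth of codimension $3$. Along it $f=\xi_1^2+\xi_2\xi_3$, where $(\xi_1,\xi_2,\xi_3)$ is $(g,h,k_1)$ or $(g',v,k_2)$ and is part of a coordinate system.

Since $u\le0$, the line bundle $L$ is globally generated on the smooth threefold $Q^\circ$. The seven forms are therefore a general section of a globally generated vector bundle on $Q^\circ$. By generic smoothness, this section misses the subset of codimension at least $4$. It is transverse both to the smooth locus of the hypersurface and to the rest of its singular locus. Hence $X$ has only ordinary double points, with local equation
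\[
(z-g)(z+g)=hk_1\ \text{ if }v\ne0,\qquad (z-g')(z+g')=vk_2\ \text{ if }v=0.
\]
Consider the Weil divisors
\[
\mathcal C=\{h=0,\ z=g\},\qquad\mathcal A=\{v=0,\ z=g'\}.
\]
Blowing up $\mathcal A$, and then the strict transform of $\mathcal C$, gives a projective small resolution.

\emph{Step 2: a nef and big divisor.}
The surface $\Sigma$ is smooth. Let $C$ and $A$ be the restrictions of $\mathcal C$ and $\mathcal A$ to it. The curve $C$ is isomorphic to the smooth genus one curve $\{h=0\}\subset\PP(1,1,2)$, and $A$ is isomorphic to $\{v=0\}\cong\PP^1$. By adjunction,
\[
K_\Sigma C=2,\quad C^2=-2,\qquad K_\Sigma A=1,\quad A^2=-3.
\]
On $C$, the scheme $A\cap C$ is defined by $(v,ab,\beta b)$. The forms $v,a,\beta$ have no common zero on $\Sigma$, so this ideal is $(v,b)$. Thus $A|_C$ is the divisor $\{v=b=0\}$, of degree $2$.

Put $D=K_\Sigma+2C+A$. Then $DC=0$ and $DA=2$. As $K_\Sigma$ is ample, $D$ is nef and big. Since $(K_\Sigma+C)|_C$ is trivial,
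\[
\oo_C(D)=\oo_C(\{v=b=0\})\otimes\oo_C(-1).
\]

\emph{Step 3: this line bundle has infinite order.}
By specialisation it is enough to prove this for the corresponding line bundle on one closed fibre. On a given fibre the forms $v,w,a,b$ can be prescribed arbitrarily, because all their coefficients have nonnegative degree. The condition of having order dividing a given integer is closed. So for a very general choice it suffices to find one example on $\PP(1,1,2)$.

View $\PP(1,1,2)$ as a quadric cone in $\PP^3$, and let $E=\{h=0\}$ be a smooth section by another quadric. For general $o_1,o_2\in E$, the line through $o_1$ and $o_2$ is cut out by two planes $v=b=0$, and it meets the cone exactly in $o_1+o_2$. On this line the two quadrics are proportional, so $h=vw+ab$ on the cone for suitable $w$ and $a$. As $o_1,o_2$ vary, $\oo_E(o_1+o_2)\otimes\oo_E(-1)$ runs over a dense open subset of $\Pic^0(E)$. In particular it can have infinite order.

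Now apply Lemma \ref{lem!zariski} to $\mathcal D=K_X+2\mathcal C+\mathcal A$.
\end{proof}

\subsection{Examples in the remaining strata}
Suppose that $u>0$. Here we need a different construction, because \eqref{eq!nodal} does not have canonical singularities in the whole range. Choose
\[
p_2\in S_{2L+2uF},\quad p_1\in S_{L+3uF},\quad q_2\in S_{2L+3uF},\quad q_0\in S_{3uF},
\]
and a form $c(t_0,t_1)$ of degree $3m-7u$, which is nonnegative by \eqref{eq!range}. Put
\[
p=x_0p_2+yp_1,\qquad q=q_2+yq_0,\qquad g=c\,x_0x_1^3\,(yq^2-p^2).
\]
Then $g$ has degree $10L$.

\begin{prop}\label{prop!cubic}
For a very general choice of $p$ and $q$, and general $c$ and $\lambda\in\CC^*$, the threefold
\[
X\colon\ z^2=y^5+\lambda g
\]
is an $X(d;d_0)$ that is not a Mori Dream Space.
\end{prop}

\begin{proof}
\emph{Step 1: the singularities are canonical.}
The restriction of $g$ to the divisor $D_y=\{y=0\}\cong\FF_e$ of $Q^\circ$ is $-c\,x_0^3x_1^3p_2^2$. The system $|2L+2uF|$ on $\FF_e$ is base point free, since it contains $x_0^2$ and $t_i^{2e}x_1^2$. So this restriction has simple normal crossing support, with multiplicities at most $3$. By inversion of adjunction \cite[Theorem 5.50]{KM}, the pair $(Q^\circ,D_y+\frac13\divi g)$ is log canonical near $D_y$.

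Hence every divisor $N$ over $Q^\circ$ whose centre meets $D_y$ has log discrepancy, with respect to $Q^\circ$, at least
\[
\ord_Ny+\tfrac13\ord_Ng\ \ge\ \tfrac8{15}\min(\ord_Ny^5,\ord_Ng).
\]
The base locus of the pencil spanned by $y^5$ and $g$ lies in $D_y$. Applying Bertini's theorem on a log resolution of its base ideal, we see that $(Q^\circ,\frac8{15}B)$ is log canonical for general $\lambda$, and that $B$ is smooth outside $D_y$.

Since $\frac8{15}>\frac12$, the pair $(Q^\circ,\frac12B)$ is klt. Thus $B$ is reduced and $X$ is klt, by \cite[Proposition 5.20]{KM}. Being Gorenstein, $X$ has canonical singularities.

\emph{Step 2: an elliptic curve through a node.}
Over $\overline{\CC(t)}$, consider the cubic
\[
E=\{x_0p_2+sq_2+s^2p_1+s^3q_0=0\}\subset\PP^2_{x_0,x_1,s},
\]
which passes through $o=(0:1:0)$. All the coefficients of $p_2,q_2,p_1,q_0$ have nonnegative degree. So on a given closed fibre, $E$ can be made to specialise to any cubic through $o$. For a very general choice we therefore have:
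\begin{itemize}
\item $E$ is smooth and does not contain $(0:0:1)$;
\item $E$ meets $s=0$ in three distinct points, at which $x_1q_2\ne0$;
\item $\oo_E(3o)\otimes\oo_E(-1)$ has infinite order.
\end{itemize}
The equation of $E$ is $p+sq=0$ with $y=s^2$. Hence
\[
(x_0:x_1:s)\mapsto(x_0:x_1:s^2:s^5)
\]
maps $E$ into $\Sigma$. This map is injective, and it is an immersion where $s\ne0$. At the points with $s=0$, the function $x_0/x_1$ is a local coordinate on $E$, because $q_2\ne0$. So $E$ maps isomorphically onto a curve $C\subset\Sigma$, with $K_\Sigma|_C=\oo_E(1)$.

By Step 1, the singular points of $\Sigma$ lie on $y=0$. At the three points of $C$ with $y=0$, the differential of $yq^2-p^2$ is $q_2^2\,dy\neq0$. At the two of them where $x_0\ne0$, the surface $\Sigma$ is therefore smooth. At $o$, the quadratic part of its equation is $z^2-\lambda c\,q_2(o)^2x_0y$, so $o$ is an $A_1$ point.

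Let $\rho$ be the blowup of $o$, with exceptional curve $N$, and let $\tilde C$ be the strict transform of $C$. Since $C$ is smooth, $\tilde C$ meets $N$ transversally in one point. The divisor $2C$ is Cartier, and $\rho^*(2C)=2\tilde C+N$. Adjunction gives $\oo_{\tilde C}(\tilde C)=\oo_E(-1)$, and therefore
\[
\oo_\Sigma(2C)|_C=\oo_E(o)\otimes\oo_E(-2).
\]
So $D=5K_\Sigma+6C$ is Cartier and
\[
\oo_\Sigma(D)|_C=\oo_E(3o)\otimes\oo_E(-1),
\]
which has degree zero and infinite order. Since $K_\Sigma$ is ample and $DC=0$, the divisor $D$ is nef and big. Finally, $C$ is defined over $\CC(t)$, so $D$ is the restriction of a Weil divisor on $X$, and Lemma \ref{lem!zariski} applies.
\end{proof}

\section{The topology of the smooth threefolds}\label{sec!topology}

By Theorem \ref{thm!known}, a smooth threefold in $\M_d$ is an $X(d;d_0)$ with either $u\le0$ or $m=9u$. We say that it is of the \emph{first} or \emph{second type} accordingly. The second type occurs exactly when $8$ divides $d$. By \cite[Theorem 5.4]{CP}, the two types are the connected components of the locus of smooth threefolds in $\M_d$.

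\subsection{The diffeomorphism type}

\begin{teo}\label{thm!diffeo}
Let $X\in\M_d$ be smooth. Then $X$ is simply connected and has torsion free homology, with $b_2=2$ and $b_3=360d-64$. Any two smooth threefolds in $\M_d$ are related by an orientation preserving diffeomorphism that preserves $L$, $F$ and the Chern classes.
\end{teo}

\begin{proof}
A smooth fibre of $X\to\PP^1$ is simply connected. Indeed, its punctured affine cone is a $\CC^*$-bundle over it, and the link of an isolated three-dimensional hypersurface singularity is simply connected \cite[Theorem 5.2]{Mil}.

Let $X^\circ$ be the union of the smooth fibres. Then $\pi_1(\Gamma\cap X^\circ)\to\pi_1(X^\circ)$ is an isomorphism, and $\pi_1(X^\circ)\to\pi_1(X)$ is onto. The composition factors through $\pi_1(\Gamma)=1$, so $X$ is simply connected.

By Proposition \ref{prop!lefschetz}, $H^2(X,\Lambda)$ has dimension $2$ for every field $\Lambda$. Hence $H_2(X,\ZZ)\cong\ZZ^2$. By Poincar\'e duality and the universal coefficient theorem, all the homology is torsion free.

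The Euler sequence on the smooth locus of $\FF$ and the normal bundle sequence give
\[
c(X)=\frac{(1+F)^2(1+L+uF)(1+L-mF)(1+2L)(1+5L)}{1+10L}.
\]
Since $F^2=0$ and $m-u=d$, we have
\[
(1+L+uF)(1+L-mF)=(1+L)(1+L-dF).
\]
So $c(X)$ does not depend on $d_0$. Expanding, and using $L^3=d$ and $L^2F=1$, we get
\[
c_1=-L-(d-2)F,\qquad c_2=35L^2+(2d-2)LF,\qquad c_3=70-360d.
\]
In particular $b_3=6-c_3=360d-64$. In the basis $L,F$, the cubic form, the class $w_2\equiv c_1$ and the class $p_1=c_1^2-2c_2$ depend only on $d$.

We conclude by the classification of Wall, Jupp and Zhubr \cite{Wall,Jupp,Zhu}. It says the following for two closed, oriented, simply connected smooth $6$-manifolds with torsion free homology and the same $b_3$: any isomorphism of the groups $H^2(\,\cdot\,,\ZZ)$ that preserves the cubic form, $w_2$ and $p_1$ is induced by an orientation preserving diffeomorphism.
\end{proof}

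\subsection{The bicanonical involution}

\begin{teo}\label{thm!involution}
Let $X,X'\in\M_d$ be smooth. If they are of the same type, then there is a diffeomorphism $X\to X'$ conjugating their bicanonical involutions. If they are of different types, then there is no homeomorphism with this property.
\end{teo}

\begin{proof}
For fixed $d_0$, the smooth threefolds \eqref{eq!normal} form a connected family on which $\iota$ acts. When $d\le d_0\le\frac32d-1$, every smooth $X(d;d_0)$ deforms to a smooth $X(d;d_0+1)$ by \cite[Proposition 2.4]{CP}, and the equations of that deformation are invariant under $z\mapsto-z$. So the first assertion follows from the equivariant Ehresmann theorem.

The fixed locus of $\iota$ is the disjoint union of the curve $\Gamma$ and the smooth surface $\{z=0\}$, which we identify with $B$. A homeomorphism conjugating the involutions must take $B$ to $B'$. So it is enough to show that the restriction map
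\[
r\colon H^2(X,\ZZ/5)\to H^2(B,\ZZ/5)
\]
is injective exactly when $X$ is of the first type. By Proposition \ref{prop!lefschetz}, its source has basis $L,F$.

Suppose that $m=9u$. Since $u>0$, every monomial of $f$ other than $y^5$ is divisible by $x_1$. So $x_1$ cuts out the divisor $5\s_0$ on the smooth surface $B$. Hence the nonzero class $L-mF$ lies in the kernel of $r$.

Suppose that $u\le0$. We repeat Step 1 of the proof of Proposition \ref{prop!lefschetz} for the hypersurface $\{f=0\}\subset\CC^5$, with coefficients in $\ZZ/5$. By \eqref{eq!affine} its groups $H^i_c$ vanish for $i\le3$. So the restriction $P_B$ of the bundle $P$ to $B$ satisfies
\[
H^1(P_B)=H^2_c(Z_B),\qquad Z_B=\{f_0=0\}\subset\CC^3.
\]
If $u<0$, then $Z_B$ is a plane. If $u=0$, then $Z_B$ is the product of $\CC$ and an affine plane curve. In both cases $H^2_c(Z_B)=0$. The sequence \eqref{eq!leray} for $B$ now shows that $L$ and $F$ are independent in $H^2(B,\ZZ/5)$, so $r$ is injective.
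\end{proof}

\begin{remark}
In \cite{CP} the two types are separated by a degeneration argument modelled on Horikawa's. Theorem \ref{thm!involution} gives a topological invariant that separates them. By Theorem \ref{thm!diffeo}, no invariant of the underlying smooth manifold can do so.
\end{remark}

\end{document}
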